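\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rank}

\title{A short proof of Hechler's theorem\\ for the meager ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoszy\'nski and Kada showed that a partial order whose countable
subsets have strict upper bounds becomes, in a suitable ccc extension,
isomorphic to a basis of the meager ideal ordered by inclusion.
We give a short, self-contained proof. Each member of the basis is an
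$F_\sigma$ set coded by a single generic set of finite binary
sequences, and inclusion between the members comes from almost
inclusion between the codes.
\end{abstract}

\section{Introduction}

Write $f\leq^*g$ if $f,g\in\omega^\omega$ and the set
$\{n: f(n)>g(n)\}$ is finite. Throughout the paper, $(Q,\leq)$ is a
partial order in which each countable subset has a strict upper bound.
Hechler \cite{He} found that any such order can be forced to occur
cofinally in $(\omega^\omega,\leq^*)$; another proof is in \cite{Bu}.

\begin{thm}\label{thm:hechler}
Some ccc forcing notion adds functions $f_a\in\omega^\omega$, for
$a\in Q$, which form a cofinal subset of $(\omega^\omega,\leq^*)$ and
satisfy $f_a\leq^*f_b$ exactly when $a\leq b$.
\end{thm}

Answering a question of Soukup, Bartoszy\'nski and Kada \cite{BaK}
obtained the same conclusion for the ideal $\M$ of meager subsets of
$2^\omega$, ordered by inclusion. Burke and Kada \cite{BuK} then treated
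the null ideal, and Farkas \cite{Fa} the tall analytic P-ideals.

This paper contains a simpler proof of the theorem of Bartoszy\'nski and
Kada (Theorem~\ref{thm:main}). It uses only the $\Delta$-system lemma and
the basic properties of forcing. The outline is still Hechler's, in the
form it takes in \cite{BaK,BuK}: we rank $Q$, let each coordinate take
care of the coordinates below it of smaller rank, and impose the order
of $Q$ by a separate clause. What changes is the object added at each
coordinate, and with it the combinatorics of extending a condition.

Let $T$ be the set of finite binary sequences whose last term is $1$.
We view $T$ as a forcing notion in which extensions are stronger, so
$S\subseteq T$ is \emph{dense} if each member of $T$ has an extension
in $S$. For $t\in T$, put $[t]=\{x\in2^\omega: t\subseteq x\}$. Every
nonempty open subset of $2^\omega$ contains one of these sets. For
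$S\subseteq T$, let
\[
E(S)=\{x\in2^\omega:\text{only finitely many initial segments of $x$
lie in $S$}\}.
\]
This way of coding meager sets is classical. It is the idea behind the
proof that Martin's axiom makes unions of fewer than continuum many
meager sets meager (\cite{MS}, \cite[Theorem~II.2.20]{Ku}). Dense sets
under almost inclusion, and their connection with $\M$, are studied in
\cite{Ke,BHH}.

\begin{lem}\label{lem:code}
If $S\subseteq T$ is dense, then $E(S)$ is a meager $F_\sigma$ set.
If $S,S'\subseteq T$ and $S'\ssm S$ is finite, then $E(S)\subseteq E(S')$.
\end{lem}

\begin{proof}
The complement of $E(S)$ is the intersection of the open sets
$\bigcup\{[t]: t\in S,\ |t|\geq n\}$ for $n<\omega$, and these are dense
when $S$ is. The second statement is immediate from the definition.
\end{proof}

Call $s\in2^{<\omega}$ \emph{$S$-free} if no initial segment of $s$,
including $s$ itself, belongs to $S$.

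\begin{lem}\label{lem:free}
Let $S,S'\subseteq T$. If each $S$-free sequence has an $S$-free proper
extension in $S'$, then $E(S)\not\subseteq E(S')$.
\end{lem}

\begin{proof}
The empty sequence is $S$-free, since it is not in $T$. Starting from it,
choose $S$-free members $t_0\subsetneq t_1\subsetneq\cdots$ of $S'$.
Their union lies in $E(S)\ssm E(S')$.
\end{proof}

\begin{remark}
In \cite{BaK}, a basic meager set is assembled from a Cohen real, shared
by all coordinates of one rank, and an interval partition which dominates
over that Cohen real. A new interval at one coordinate must contain an
interval at each lower coordinate of the same rank. For this reason,
extending $n$ coordinates there takes an interleaved procedure with
exponentially many steps. With the coding above, one and the same
sequence can be added to all coordinates at once
(Lemma~\ref{lem:extend}). We need no Cohen coordinates, no interval
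partitions and no intermediate models.
\end{remark}

\section{The main theorem}

Enumerate $Q$ as $\{e_\xi:\xi<\kappa\}$, and for $a\in Q$ put
\[
\rk(a)=\min\{\xi: a\leq e_\xi\},\qquad
Q_a=\{b\in Q: b<a\text{ and }\rk(b)<\rk(a)\}.
\]
Since $b\leq a$ implies $\rk(b)\leq\rk(a)$, each $Q_a$ is downward closed.

\begin{lem}\label{lem:rank}
Each countable $C\subseteq Q$ is contained in some $Q_a$.
\end{lem}

\begin{proof}
Take a strict upper bound $a$ of $\{e_{\rk(c)}: c\in C\}$. For $c\in C$
we have $c\leq e_{\rk(c)}<a$, so $\rk(c)\leq\rk(a)$. Equality would give
$a\leq e_{\rk(c)}$, which is false.
\end{proof}

We now define a forcing notion $\bP_A$ for each downward closed
$A\subseteq Q$, writing $\bP_a$ for $\bP_{Q_a}$. The definition of
$\bP_A$ refers only to the $\bP_a$ with $a\in A$. It therefore determines
first the $\bP_a$, by recursion on $\rk(a)$, and then all the $\bP_A$.

A condition in $\bP_A$ is a function
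$p=\langle(\sigma^p_a,D^p_a): a\in\dom p\rangle$, where $\dom p$ is a
finite subset of $A$, each $\sigma^p_a$ is a finite subset of $T$, and
each $D^p_a$ is a dense open subset of the product $\bP_a\times T$.
(As usual, \emph{open} means closed under strengthening.) We let
$q\leq p$ if $\dom q\supseteq\dom p$ and, for every $a\in\dom p$,
\begin{enumerate}
\item[(1)] $\sigma^q_a\supseteq\sigma^p_a$ and $D^q_a\subseteq D^p_a$;
\item[(2)] $(q\res Q_a,t)\in D^p_a$ for all
  $t\in\sigma^q_a\ssm\sigma^p_a$;
\item[(3)] $\sigma^q_a\ssm\sigma^p_a\subseteq\sigma^q_b$ for all
  $b\in\dom p$ with $b<a$.
\end{enumerate}
These clauses do not mention $A$, and the clauses for $a$ involve only
coordinates $b\leq a$. Hence restriction to a downward closed set
preserves $\leq$.

To see that $\leq$ is transitive, let $r\leq q\leq p$, $a\in\dom p$ and
$t\in\sigma^r_a\ssm\sigma^p_a$. If $t\notin\sigma^q_a$, then (2) and (3)
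for $t$ follow from $r\leq q$, as $D^q_a\subseteq D^p_a$. If
$t\in\sigma^q_a$, they follow from $q\leq p$, as $D^p_a$ is open,
$r\res Q_a\leq q\res Q_a$ and $\sigma^q_b\subseteq\sigma^r_b$.

Put $\bP=\bP_Q$; every $\bP_A$ is a suborder of it. Clauses (2) and (3)
are vacuous when $\sigma^q_a=\sigma^p_a$. So we may always extend a
condition by adding a coordinate to its domain, or by shrinking some
$D^p_a$ to a smaller dense open set.

\begin{lem}\label{lem:ccc}
$\bP\times T$ is ccc, and hence so is $\bP$.
\end{lem}

\begin{proof}
By the $\Delta$-system lemma, any uncountable subset of $\bP\times T$ has
two distinct members $(p,t)$ and $(q,t)$ with $\sigma^p_a=\sigma^q_a$ for
all $a\in\dom p\cap\dom q$. To get a common extension of $p$ and $q$, use
$(\sigma^p_a,D^p_a\cap D^q_a)$ at these coordinates, and copy $p$ or $q$
at the others.
\end{proof}

\begin{lem}\label{lem:amalg}
Let $A\subseteq B\subseteq Q$ be downward closed.
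\begin{enumerate}
\item[\textup{(a)}] If $p\in\bP_B$, $q\in\bP_A$ and $q\leq p\res A$, then
  $q\cup p\res(B\ssm A)$ extends both $p$ and $q$.
\item[\textup{(b)}] If $D$ is dense open in $\bP_A\times T$, then
  $\{(p,t)\in\bP_B\times T:(p\res A,t)\in D\}$ is dense open in
  $\bP_B\times T$.
\end{enumerate}
\end{lem}

\begin{proof}
The condition in (a) leaves unchanged every coordinate of $q$, and every
coordinate of $p$ outside $A$. For $a\in A\cap\dom p$, clauses (1)--(3)
involve only coordinates in $A$, so they hold because $q\leq p\res A$.
In (b), the set is open because restriction preserves $\leq$, and dense
by (a).
\end{proof}

\begin{lem}\label{lem:extend}
Let $A\subseteq Q$ be downward closed, $p\in\bP_A$ and $s\in T$. There
are $q\leq p$ in $\bP_A$ and $t\supseteq s$ in $T$ such that
$t\in\sigma^q_a$ for every $a\in\dom p$.
\end{lem}

\begin{proof}
This is trivial if $p$ is empty. Otherwise we use induction, for all $A$
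at once, on the largest rank $\alpha$ of a member of $\dom p$. Let
$B=\{b\in A:\rk(b)<\alpha\}$ and $L=\dom p\ssm B$. Then $B$ is downward
closed, and $Q_a\subseteq B$ for $a\in L$.

Since $L$ is finite, Lemma~\ref{lem:amalg}(b) yields an extension
$(p',s')$ of $(p\res B,s)$ in $\bP_B\times T$ with
$(p'\res Q_a,s')\in D^p_a$ for all $a\in L$. The induction hypothesis,
applied to $p'$ and $s'$, yields $q'\leq p'$ in $\bP_B$ and
$t\supseteq s'$ with $t\in\sigma^{q'}_b$ for all $b\in\dom p'$. Put
\[
q=q'\cup\langle(\sigma^p_a\cup\{t\},D^p_a): a\in L\rangle .
\]
Then $t\in\sigma^q_a$ for all $a\in\dom p$, and it remains to check that
$q\leq p$. At coordinates in $B$, the clauses hold because
$q'\leq p\res B$. At $a\in L$, clause (1) is clear, and
$\sigma^q_a\ssm\sigma^p_a\subseteq\{t\}$. Clause (2) holds because
$(q\res Q_a,t)$ extends $(p'\res Q_a,s')\in D^p_a$. Clause (3) holds
because $t\in\sigma^q_b$ for all $b\in\dom p$.
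\end{proof}

Fix a filter $G$ which is $\bP$-generic over the ground model $\V$. In
$\V[G]$, for $a\in Q$, define
\[
S_a=\bigcup\{\sigma^p_a: p\in G,\ a\in\dom p\},\qquad E_a=E(S_a).
\]
By Lemma~\ref{lem:extend} and genericity, $S_a$ is dense in $T$, so $E_a$
is a meager $F_\sigma$ set. Note that if $p\in G$ and $a\in\dom p$, then
each $t\in S_a\ssm\sigma^p_a$ lies in $\sigma^q_a$ for some $q\leq p$ in
$G$. Thus (2) and (3) apply to every such $t$.

\begin{lem}\label{lem:order}
The map $a\mapsto E_a$ is an order embedding: $E_a\subseteq E_b$ holds
exactly when $a\leq b$.
\end{lem}

\begin{proof}
If $a<b$, take $p\in G$ with $a,b\in\dom p$. By (3),
$S_b\ssm S_a\subseteq\sigma^p_b$, and so $E_a\subseteq E_b$ by
Lemma~\ref{lem:code}.

Now let $a\not\leq b$. Suppose that $s\in2^{<\omega}$ and that $p$ forces
$s$ to be $S_a$-free. By Lemma~\ref{lem:free} and genericity, it is enough
to find an extension of $p$ forcing that $s$ has an $S_a$-free proper
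extension in $S_b$. We may assume $a,b\in\dom p$.

Let $k$ exceed the length of every member of $\sigma^p_a$, and put
$s'=s\conc0^k\conc1$. The sequence $s$ is $\sigma^p_a$-free, and all
members of $\sigma^p_a$ end in $1$. Hence every extension of $s'$ is
$\sigma^p_a$-free.

Let $A=\{c\in Q: c\leq b\}$. Lemma~\ref{lem:extend} gives
$q\leq p\res A$ in $\bP_A$ and $t\supseteq s'$ with $t\in\sigma^q_b$. By
Lemma~\ref{lem:amalg}(a), $r=q\cup p\res(Q\ssm A)$ extends $p$. Moreover,
$\sigma^r_a=\sigma^p_a$ because $a\notin A$. Extend $r$ to $r'$ by
shrinking $D^r_a$ to the dense open set $\{(w,u)\in D^r_a:|u|>|t|\}$. By
(2), $r'$ forces every member of $S_a\ssm\sigma^p_a$ to be longer than
$t$. So $r'$ forces that $t$ is $S_a$-free and belongs to $S_b$.
\end{proof}

\begin{lem}\label{lem:cover}
In $\V[G]$, let $\langle N_n:n<\omega\rangle$ be a sequence of nowhere
dense subsets of $2^\omega$. There is $a\in Q$ such that, for each $n$,
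the set $\{t\in S_a:[t]\cap N_n\neq\emptyset\}$ is finite.
\end{lem}

\begin{proof}
In $\V$, choose a sequence of names $\dot N_n$ for the sets $N_n$, each
forced by every condition to be nowhere dense. The set
\[
D_n=\{(p,t)\in\bP\times T: p\Vdash[t]\cap\dot N_n=\emptyset\}
\]
is dense open, so it contains a maximal antichain $W_n$ of $\bP\times T$.
By Lemmata \ref{lem:ccc} and~\ref{lem:rank}, there is $a\in Q$ with
$W_n\subseteq\bP_a\times T$ for all $n$.

Fix $n$. The set $D_n\cap(\bP_a\times T)$ is open in $\bP_a\times T$, and
it is also dense there. Indeed, any $(p,s)\in\bP_a\times T$ has a common
extension $(q,t)\in\bP\times T$ with some member of $W_n$. Then
$(q\res Q_a,t)$ still extends both, and hence lies in $D_n$.

By genericity, some $p\in G$ therefore has $a\in\dom p$ and
$D^p_a\subseteq D_n$. If $t\in S_a\ssm\sigma^p_a$, then by (2) there is
$q\in G$ with $(q\res Q_a,t)\in D_n$. As $q\leq q\res Q_a$, this gives
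$[t]\cap N_n=\emptyset$. So the set in the statement is contained in
$\sigma^p_a$.
\end{proof}

\begin{cor}\label{cor:cofinal}
Each meager set in $\V[G]$ is contained in some $E_a$.
\end{cor}

\begin{proof}
Write the set as a union of nowhere dense sets $N_n$, and take $a$ from
Lemma~\ref{lem:cover}. A point of $N_n$ has only finitely many initial
segments in $S_a$, so it belongs to $E_a$.
\end{proof}

Lemmata \ref{lem:ccc} and~\ref{lem:order} and Corollary~\ref{cor:cofinal}
together give the theorem of Bartoszy\'nski and Kada.

\begin{thm}\label{thm:main}
Let $Q$ be a partial order in which each countable subset has a strict
upper bound. Then $\bP$ is ccc, and in any generic extension by $\bP$ the
sets $E_a$, for $a\in Q$, are meager $F_\sigma$ subsets of $2^\omega$
with the following properties:
\begin{enumerate}
\item each member of $\M$ is contained in some $E_a$;
\item $E_a\subseteq E_b$ holds exactly when $a\leq b$.
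\end{enumerate}
Thus $(\M,\subseteq)$ has a cofinal subset order-isomorphic to $Q$.
\end{thm}

\begin{remark}
The same forcing proves Theorem~\ref{thm:hechler}. Let $f_a(n)$ be the
least length of a member of $S_a$ extending $0^n\conc1$. If $a\leq b$,
then $S_b\ssm S_a$ is finite, so $f_a\leq^*f_b$. If $a\not\leq b$, run
the last paragraph of the proof of Lemma~\ref{lem:order} with
$s'=0^n\conc1$, where $n$ exceeds the length of every member of
$\sigma^p_a$. The resulting condition forces $f_a(n)>|t|\geq f_b(n)$, and
so $f_a\not\leq^*f_b$ by genericity. Finally, given $g\in\omega^\omega$
in $\V[G]$, the set
\[
\{t\conc0^\omega: t\in T,\text{ and }0^n\conc1\subseteq t\text{ and }
|t|\leq g(n)\text{ for some }n\}
\]
is nowhere dense, since it meets each $[0^n\conc1]$ in a finite set.
Applied to this set, Lemma~\ref{lem:cover} gives $a$ with $g\leq^*f_a$.
\end{remark}

\end{document}
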